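# Cluster coefficients of all orders of a unitary Fermi gas from the zero-energy few-body operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every cluster coefficient $B_{n_\uparrow,n_\downarrow}$ of the spin-1/2 unitary Fermi gas through determinants of zero-energy Skorniakov–Ter-Martirosian operators. The formula is a sum over the common divisors of $n_\uparrow$ and $n_\downarrow$. It is derived for all particle numbers, all trap frequencies including the homogeneous limit, and all mass ratios free of Efimov effect. At order four it gives the expression conjectured by Endo and Castin. At order five the determinant alone gives the coefficient. At order six, identical clusters add $-B_{2,1}/16$ to $B_{4,2}$ and $1/162$ to $B_{3,3}$ in the limit of a weak trap. The determinant is defined by summing its expansion in the integral kernel. We prove that this summation converges, and obtain its first term in closed form for all particle numbers.

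## 1. Presentation of the problem and main results

**The system.** We consider fermions of masses $m_\uparrow$ and $m_\downarrow$ in three dimensions. Opposite spins obey Wigner–Bethe–Peierls contact conditions with infinite scattering length, and equal spins do not interact. The gas is held at inverse temperature $\beta$ in isotropic harmonic potentials of common frequency $\omega$. We set $\hbar=1$, $\alpha=m_\uparrow/m_\downarrow$, $\bar\omega=\beta\omega$, $\mathbf n=(n_\uparrow,n_\downarrow)$ and $N=n_\uparrow+n_\downarrow$. The grand partition function defines the cluster coefficients:

$$
\ln\Xi=Z_1(\bar\omega)\sum_{\mathbf n}B_{\mathbf n}(\bar\omega)\,z_\uparrow^{n_\uparrow}z_\downarrow^{n_\downarrow},\qquad Z_1(\bar\omega)=[2\,\mathrm{sh}(\bar\omega/2)]^{-3}.\tag{1}
$$

Those of the homogeneous gas are $b_{\mathbf n}=[(n_\uparrow m_\uparrow+n_\downarrow m_\downarrow)/\bar m]^{3/2}B_{\mathbf n}(0^+)$, with $\bar m$ a reference mass [1].

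**Earlier work.** The third coefficients are known as integrals of Efimov's transcendental function [4,5]. The fourth ones were computed for unequal masses by Endo and Castin [1], on the basis of a conjecture [2,3] that has passed numerical tests at equal masses [6,7]. The review [8] discusses it among the open questions of the field. The fifth ones have been estimated at equal masses by extrapolation in an imaginary-time step [7]. General frameworks exist, based on the $S$-matrix [9] or on diagrams [10], but to our knowledge they have not produced a comparable formula at higher orders.

**The zero-energy operator.** In the coordinates $\mathbf x_i=\sqrt{2m_i}\,\mathbf r_i$ the kinetic energy is $-\Delta$. Without the center of mass, configuration space has dimension $d=3N-3$. Each $\uparrow\downarrow$ pair $a$ is in contact on a subspace $\Pi_a$ of codimension three, which we call a plane. At a small distance $r_a$ from it, the wave function behaves as $\xi_a/(4\pi r_a)$. We call $\xi=(\xi_a)$ the charge.

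At zero energy in free space, the contact conditions read $M_0\xi=0$, with $M_0=D_0-K_0$ and, in Fourier space,

$$
(D_0\xi)_a(p)=\frac{|p|}{4\pi}\,\xi_a(p),\qquad (K_0\xi)_a(p)=\sum_{b\ne a}\int_{q\perp\Pi_a}\frac{\mathrm d^3q}{(2\pi)^3}\,\frac{\xi_b(\pi_b(p+q))}{p^2+q^2}.\tag{2}
$$

Here $\pi_b$ is the orthogonal projector on $\Pi_b$. The variable $p\in\Pi_a$ is equivalent to the momenta of the $N-2$ spectators, the particles outside the pair. Our only assumption is the absence of Efimov effect:

> **(S)** $M_0\ge0$ on fermionic charges, for the particle numbers $\mathbf n$ and for all smaller ones.

If (S) fails, the zero-range energy is unbounded below, by scaling. Goto has proved a lower bound on this energy for equal masses and all particle numbers [11], so **(S) always holds for $\alpha=1$**. It is also proved for $n_\downarrow=1$ and any $n_\uparrow$ when $\alpha\le2.7$, and for $2+2$ fermions when $0.58\lesssim\alpha\lesssim1.73$ [12]. Numerically, it holds up to $\alpha\simeq13.384$ for $3+1$ fermions [13] and $\alpha\simeq13.607$ for $2+2$ [3].

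**The conjecture of Endo and Castin.** The operator $T=D_0^{-1/2}K_0D_0^{-1/2}$ is bounded and commutes with dilations. It thus decomposes into operators $T(\mathrm iS)$, labeled by an imaginary scaling exponent. Up to $S$-independent factors, $1-T(\mathrm iS)$ is the operator $M(\mathrm iS)$ of [1]. With a determinant taken over all angular momentum states, the quantity considered there is

$$
I_{\mathbf n}(\bar\omega)=\frac12\int_{\mathbb R}\frac{\mathrm dS}{2\pi}\,\frac{\sin\bar\omega S}{\mathrm{sh}\,\bar\omega}\,\frac{\mathrm d}{\mathrm dS}\ln\det[1-T(\mathrm iS)],\tag{3}
$$

and the conjecture is

$$
B_{3,1}=I_{3,1},\qquad B_{2,2}=I_{2,2}+\frac{1}{32\,\mathrm{ch}\,\bar\omega\;\mathrm{ch}^3(\bar\omega/2)}.\tag{4}
$$

Endo and Castin attribute the last term to the Bose statistics of two correlated pairs. That physical idea is the starting point of the present work.

**Content of the study.** Beyond four bodies, (3) cannot be used as it stands, because the kernel keeps Dirac distributions in the spectator momenta even at fixed angular momentum. To give it a meaning, integrate by parts and expand the logarithm in powers of $T$. The integral over $S$ then selects the kernel of $T^k$ between two momenta in the ratio $\lambda=\mathrm e^{\bar\omega}$. Formally $I_{\mathbf n}=\sum_{k\ge1}J_k/k$, with

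$$
J_k(\bar\omega)=\frac{\bar\omega\,\lambda^{(d-3)/2}}{2\,\mathrm{sh}\,\bar\omega}\,\frac1{|\mathfrak S|}\sum_{\sigma\in\mathfrak S}\mathrm{sgn}\,\sigma\sum_a\int'_{p\in\Pi_a,\ |p|=1}\langle\sigma a,\sigma p|T^k|a,\lambda p\rangle .\tag{5}
$$

The group $\mathfrak S$ consists of the $n_\uparrow!\,n_\downarrow!$ spin-preserving permutations. The prime discards the set $\Sigma$ on which some nonempty set of spectators has zero total momentum. The cutoffs of [1] likewise remove neighborhoods of points of $\Sigma$.

We take (5) as a definition. Section 4 shows that it is a finite sum of convergent integrals. At finitely many values of $\bar\omega$, independent of $k$, it is to be understood by continuity.

The series $\sum J_k/k$ need not converge, and the spectrum of $1-T$ can reach zero, as it does for $2+2$ fermions [3]. We therefore use the proper-time representation of the logarithm, with an infinitesimal shift, and define for $N\ge3$ and $n_\uparrow,n_\downarrow\geq1$

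$$
\boxed{\,I_{\mathbf n}(\bar\omega)=\lim_{\varepsilon\to0^+}\int_0^\infty\frac{\mathrm dt}{t}\,\mathrm e^{-(1+\varepsilon)t}\sum_{k\ge1}\frac{t^k}{k!}\,J_k(\bar\omega)\,}\tag{6}
$$

In the remaining cases we set $I_{1,0}=I_{0,1}=1$, $I_{1,1}=1/[2\,\mathrm{ch}(\bar\omega/2)]$, and $I_{n,0}=I_{0,n}=0$ for $n\ge2$.

**The results.** Under (S), the series, the integral and the limit in (6) all converge. For every $\mathbf n$ and every $\bar\omega>0$,

$$
\boxed{\,B_{\mathbf n}(\bar\omega)=\sum_{j\,|\gcd(n_\uparrow,n_\downarrow)}\frac{(-1)^{N-N/j}}{j}\left[\frac{\mathrm{sh}(\bar\omega/2)}{\mathrm{sh}(j\bar\omega/2)}\right]^3I_{\mathbf n/j}(j\bar\omega)\,}\tag{7}
$$

Moreover each $J_k(0^+)$ exists, and $I_{\mathbf n}(0^+)$ is obtained by inserting these limits in (6). The homogeneous gas is then described by

$$
\boxed{\,B_{\mathbf n}(0^+)=\sum_{j\,|\gcd(n_\uparrow,n_\downarrow)}\frac{(-1)^{N-N/j}}{j^4}\,I_{\mathbf n/j}(0^+)\,}\tag{8}
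$$

To all orders in the fugacities, the unitary gas thus has the grand potential of an ideal mixture of clusters. A cluster of content $\mathbf n$ has internal partition function $I_{\mathbf n}$, which need not be positive. It is a boson or a fermion according to the parity of $N$.

For $N=3$ one recovers the expression of [5], and for $N=4$ one obtains (4). No correction arises when $n_\uparrow$ and $n_\downarrow$ are coprime. In particular $B_{4,1}=I_{4,1}$, $B_{3,2}=I_{3,2}$ and $B_{5,1}=I_{5,1}$. The next corrections appear at order six:

$$
B_{4,2}=I_{4,2}-\frac{B_{2,1}(2\bar\omega)}{16\,\mathrm{ch}^3(\bar\omega/2)},\qquad B_{3,3}=I_{3,3}+\frac{1}{6\,(1+2\,\mathrm{ch}\,\bar\omega)^3\,\mathrm{ch}(3\bar\omega/2)}.\tag{9}
$$

Throughout, the determinant means (5) and (6). We do not analyze the convergence of the particular numerical truncation used in [1], and we report no numerical values.

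**Outline of the article.** Section 2 constructs a function $F(g,\bar\omega)$, defined for $0<g\le1$, whose value at $g=1$ satisfies (7) in place of $I_{\mathbf n}$. Section 3 shows that $F$ is the Borel sum of its Taylor series at $g=0$. Section 4 identifies that series as $\sum J_kg^k/k$. Appendix A concerns the definition of the Hamiltonians, and Appendix B their spectra and the limit $\bar\omega\to0$.

## 2. Cluster coefficients from an interpolating few-body problem

**Formulation of the problem.** Let $N\ge3$ and $n_\uparrow,n_\downarrow\ge1$. Denote by $\mathcal C$ the set of functions with the following properties:

- their support is compact and avoids the intersections $\Pi_a\cap\Pi_b$;
- they are smooth away from the planes;
- near $\Pi_a$ they have the form $u/r_a+v$, with $u$ and $v$ smooth.

Their charge is $\xi_a=4\pi u|_{\Pi_a}$, and their kinetic energy is

$$
Q(\psi)=\lim_{\delta\to0}\left[\int_{\text{all }r_a>\delta}|\nabla\psi|^2-\frac1\delta\sum_a\int_{r_a=\delta}|\psi|^2\right].\tag{10}
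$$

The Hamiltonian is defined by closing the form $Q(\psi)+\langle\psi,V\psi\rangle$, with $V=\omega^2x^2/4$, on fermionic functions (Appendix A). This is the usual zero-range model without few-body parameter [14].

Let $H_0=-\Delta+V$ and $G=(H_0+E)^{-1}$. Let $\tau=(\tau_a)$ be the restriction to the planes, and $\gamma=G\tau^*$. Writing $\psi=\varphi+\gamma\xi$, Green's formula gives

$$
Q(\psi)+\langle\psi,(V+E)\psi\rangle=\langle\varphi,(H_0+E)\varphi\rangle+\langle\xi,M(E)\xi\rangle .\tag{11}
$$

This holds for real $E\ge0$, and also for $\mathrm{Re}\,E>0$ when $\varphi=0$. Here $M=D-K$, with $K_{ab}=\tau_aG\tau_b^*$ for $a\ne b$ and $D=\kappa(E+h)$. The operator $h$ is the harmonic oscillator on each plane, and $\kappa$ is the function of the trapped two-body problem [15]:

$$
\kappa(z)=\frac{\sqrt{2\omega}}{4\pi}\frac{\Gamma(\frac34+\frac z{2\omega})}{\Gamma(\frac14+\frac z{2\omega})},\qquad\frac1{\kappa(z)}=4\sqrt\pi\int_0^\infty\mathrm du\,\mathrm e^{-zu}\sqrt{\frac{\omega}{\mathrm{sh}\,\omega u}}.\tag{12}
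$$

The second equality is Euler's Beta integral. One also has $\partial_EM=\tau G^2\tau^*$. At $\omega=E=0$, identity (11) shows that (S) implies $Q\ge0$.

**Bounds on $D$ and $K$.** Choose units with $\omega=1$, take $\mathrm{Re}\,E\ge1$, and put $W=(|E|+h)^{1/4}$. Then, uniformly in $E$,

$$
\mathrm{Re}\langle\xi,D\xi\rangle\ge c\|W\xi\|^2,\qquad\|W^{-1}DW^{-1}\|+\|W^{-1}KW^{-1}\|\le C,\tag{13}
$$

$$
\|W^{2j-1}(\partial_E^jD)W^{2j-1}\|+\|W^{2j-1}(\partial_E^jK)W^{2j-1}\|\le C_j\qquad(j\ge1).\tag{14}
$$

The statements on $D$ in (13) follow from two facts. First, $\mathrm{Re}\,\kappa(z)>0$ for $\mathrm{Re}\,z>0$, by (11) for two bodies. Second, $\kappa(z)\simeq\sqrt z/4\pi$ at large $|z|$, by Stirling's formula.

For $K$, the kernel of $G$ is bounded in modulus by that of $(-\Delta)^{-1}$, whose integral over $\Pi_b$ is $1/(4\pi r_b)$. The Cauchy–Schwarz inequality gives

$$
|\langle\eta,K_{ab}\xi\rangle|^2\le\int_{\Pi_a}\frac{|\eta|^2}{4\pi r_b}\int_{\Pi_b}\frac{|\xi|^2}{4\pi r_a}.
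$$

On $\Pi_a$, the distance $r_b$ is proportional to the length of one three-dimensional coordinate. Kato's inequality $1/r\le\pi|p|/2$ therefore bounds the first factor by $C\langle\eta,|p|\eta\rangle\le C\|W\eta\|^2$, and likewise the second. The same argument shows that $T$ is bounded.

For (14), we have $\partial_E^jM=(-1)^{j-1}j!\,\tau G^{j+1}\tau^*$ and $|E+H_0|\ge(|E|+H_0)/\sqrt2$. Also $\tau_a\mathrm e^{-tH_0}\tau_a^*\le(4\pi t)^{-3/2}\mathrm e^{-th}$. Integrating over $t$ gives $\tau_a(|E|+H_0)^{-j-1}\tau_a^*\le CW^{2-4j}$, and Cauchy–Schwarz concludes.

**Subsystems.** Let $\mathcal Q$ be a partition of the particles into blocks. Keep only the charges of the pairs lying inside a block. Impose antisymmetry only under the subgroup $\mathfrak S_{\mathcal Q}$ that preserves every block, and call $P_{\mathcal Q}$ the corresponding projector. The form (10) is additive over the blocks, so it is still nonnegative. The resulting Hamiltonian $H_{\mathcal Q}$ is the sum of the block Hamiltonians (Appendix A). Its partition function is finite (Appendix B). The physical system corresponds to the one-block partition $\hat1$.

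**The interpolation.** For $\varepsilon\ge0$, adjoin to $\psi$ one auxiliary function $\chi_a$ for each $\uparrow\downarrow$ pair. It is singular only on $\Pi_a$, with charge $\sqrt\varepsilon\,\xi_a$. Permutations act on its label as well as on its argument. The form $Q(\psi)+\sum_aQ(\chi_a)$, with the potential $V$ on every component, defines a nonnegative self-adjoint operator $H_{\mathcal Q,\varepsilon}$. In (11), $M$ is replaced by

$$
M+\varepsilon D=(1+\varepsilon)(D-gK),\qquad g=\frac1{1+\varepsilon}.
$$

For $\varepsilon>0$ this operator is comparable to $W^2$, by (13). The two terms of (11) being decoupled, one obtains Krein's resolvent formula

$$
R_\varepsilon\equiv(H_{\mathcal Q,\varepsilon}+E)^{-1}=G+\gamma_\varepsilon(M+\varepsilon D)^{-1}\gamma_\varepsilon^* .\tag{15}
$$

Here $\gamma_\varepsilon\xi=(\gamma\xi,\sqrt\varepsilon\,G\tau_a^*\xi_a)$ and $\gamma_\varepsilon^*\gamma_\varepsilon=\partial_E(M+\varepsilon D)$. We write (15) for real $E$ and continue it analytically. At $\varepsilon=0$ the $\chi_a$ are free and decouple from $\psi$.

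**The function $F$.** For $\sigma\in\mathfrak S$, let $L_\sigma$ be the lattice of partitions whose blocks are permuted by $\sigma$, ordered by refinement. Its Möbius function is defined by

$$
\sum_{\mathcal Q\in L_\sigma,\ \mathcal Q\ge\mathcal P}\mu_\sigma(\mathcal Q)=\delta_{\mathcal P,\hat1}\qquad(\mathcal P\in L_\sigma).\tag{16}
$$

Hanlon [16] showed that $\mu_\sigma(\mathcal Q)$ vanishes unless $\sigma$ permutes the blocks of $\mathcal Q$ in cycles of a common length $j$. If there are $r$ such cycles, then

$$
\mu_\sigma(\mathcal Q)=\mu(j)\,(-j)^{r-1}(r-1)!,\tag{17}
$$

with $\mu$ the arithmetic Möbius function. For a family of operators $X_{\mathcal Q}$ we define

$$
[\![X_{\mathcal Q}]\!]=\frac1{|\mathfrak S|}\sum_{\sigma\in\mathfrak S}\sum_{\mathcal Q\in L_\sigma}\mathrm{sgn}\,\sigma\;\mu_\sigma(\mathcal Q)\,\mathrm{Tr}[\sigma X_{\mathcal Q}P_{\mathcal Q}],\qquad F(g,\bar\omega)=[\![\mathrm e^{-\beta H_{\mathcal Q,\varepsilon}}]\!].\tag{18}
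$$

The weight $\mu_\sigma(\mathcal Q)$ is unchanged when $\sigma$ is multiplied by an element of $\mathfrak S_{\mathcal Q}$. Hence $P_{\mathcal Q}$ can be omitted whenever $X_{\mathcal Q}$ is defined on unsymmetrized functions. In particular, by (16), an operator independent of $\mathcal Q$ has zero bracket.

**Its value at $g=1$.** The free components $\chi_a$ drop out by the last remark. Multiplying by $Z_1$ restores the center of mass, and the trace then factorizes over the cycles of blocks.

A cycle of $j$ blocks of content $\mathbf n'$ contributes $(-1)^{(j-1)N'}Z_{\mathbf n'}(j\bar\omega)$ to $\mathrm{sgn}\,\sigma\,\mathrm{Tr}$, where $Z_{\mathbf n'}$ is the canonical partition function. On a given set of particles, there are $(jn'_\uparrow)!\,(jn'_\downarrow)!/j$ ways to choose these blocks and $\sigma$. The exponential generating function of one cycle is thus $(\Xi_j-1)/j$. Here $\Xi_j$ is $\Xi$ with $\bar\omega$ replaced by $j\bar\omega$ and each fugacity $z$ by $-(-z)^j$.

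By (17), $Z_1F(1,\bar\omega)$ is the coefficient of $z_\uparrow^{n_\uparrow}z_\downarrow^{n_\downarrow}$ in the formal series

$$
\sum_{j\ge1}\mu(j)\sum_{r\ge1}\frac{(-j)^{r-1}(r-1)!}{r!}\left(\frac{\Xi_j-1}{j}\right)^r=\sum_{j\ge1}\frac{\mu(j)}{j}\ln\Xi_j ,\tag{19}
$$

known as the plethystic logarithm of $\Xi$. Insert (1) and apply arithmetic Möbius inversion. This gives (7), with $F(1,\bar\omega)$ in place of $I_{\mathbf n}$. For a single species or for two bodies, the ideal gas and $B_{1,1}=1/[2\,\mathrm{ch}(\bar\omega/2)]$ yield the values listed below (6).

**The limit $g\to1$.** Let $\bar H$ be the Hamiltonian in which the charges of the $\chi_a$ are independent of those of $\psi$. It is the direct sum of $H_{\mathcal Q}$ and of oscillators with at most one interacting pair. The form of $H_{\mathcal Q,\varepsilon}$ is a restriction of that of $\bar H$. Consequently, for real $E$,

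$$
R_\varepsilon\le\bar R\equiv(\bar H+E)^{-1},\qquad\mathrm{Tr}\,\mathrm e^{-\beta H_{\mathcal Q,\varepsilon}}\le\mathrm{Tr}\,\mathrm e^{-\beta\bar H}<\infty .\tag{20}
$$

Consider the blocks of the positive operator $R_\varepsilon-G$ as $\varepsilon\to0$.

- The $\psi\psi$ block has expectation value $\sup_\xi[2\,\mathrm{Re}\langle f,\gamma\xi\rangle-\langle\xi,(M+\varepsilon D)\xi\rangle]$ in a state $f$. This increases to the same supremum at $\varepsilon=0$, which by (11) is the expectation value of $R_0-G$.
- The $\chi\chi$ block is $\varepsilon(\varepsilon+D^{-1/2}MD^{-1/2})^{-1}$, placed between fixed bounded operators. It tends strongly to zero because $M$ has no kernel: indeed $\langle\xi,M\xi\rangle\ge E\|\gamma\xi\|^2$ by (11).
- The mixed blocks tend weakly to zero, by Cauchy–Schwarz.

Thus $R_\varepsilon\to R_0$ weakly. By (20), $R_\varepsilon=\bar R^{1/2}C_\varepsilon\bar R^{1/2}$, with $\bar R$ compact and $C_\varepsilon$ weakly convergent contractions. The convergence therefore holds in norm, and so does that of $Y_\varepsilon=\mathrm e^{-\beta H_{\mathcal Q,\varepsilon}/2}$. Finally, in trace norm,

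$$
\|Y_\varepsilon^2-Y_0^2\|_1\le\|Y_\varepsilon-Y_0\|\,(\|Y_\varepsilon\|_1+\|Y_0\|_1)\to0 .
$$

We conclude that $F(g,\bar\omega)\to F(1,\bar\omega)$ when $g\to1^-$.

## 3. Analytic continuation in the interpolation parameter

**Invertibility.** Put $\zeta=1/g$, so that $\zeta D-K=(\zeta-1)D+M$. Take $\mathrm{Re}\,E\ge1$ and $\mathrm{Im}\,E\ge0$; the other sign follows by conjugation. By (11), for a charge with the symmetry of $\mathcal Q$, both $\langle\xi,M\xi\rangle$ and $\langle\xi,D\xi\rangle$ lie in the closed first quadrant.

Let $\phi=\arg(\zeta-1)$, with $|\phi|<\pi/2$. The angle between $\langle\xi,M\xi\rangle$ and $(\zeta-1)\langle\xi,D\xi\rangle$ is at most $\pi/2+|\phi|$. The modulus of their sum is thus at least $\cos\phi$ times that of the second, and

$$
|\langle\xi,(\zeta D-K)\xi\rangle|\ge c\,(\mathrm{Re}\,\zeta-1)\,\|W\xi\|^2 .\tag{21}
$$

For $|g|$ below some constant $g_0$, a bound of the same type follows directly from (13). By the Lax–Milgram theorem, $W(D-gK)^{-1}W$ is bounded uniformly in $E$, and holomorphic in $g$, on compact subsets of

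$$
\Omega=\{\mathrm{Re}(1/g)>1\}\cup\{|g|<g_0\}.
$$

**The trace.** Fix an integer $l\ge d$ and define

$$
\Phi(E,g)=[\![\partial_E^{\,l-1}\{(D-gK)^{-1}\partial_E(D-gK)\}]\!].
$$

After conjugation by $W$, each term is a product of bounded operators and of factors $W^{-2j}B\,W^{-2j}$, by (14). Each $B$ is bounded, and the integers $j$ add up to $l$. Hölder's inequality for trace norms bounds such a term by

$$
C\,\mathrm{Tr}(|E|+h)^{-l}\le C'|E|^{d-3-l},
$$

which is integrable along the line $\mathrm{Re}\,E=1$. The same estimates justify cyclic permutations under the trace.

For $0<g<1$, formula (15) then gives $\Phi=[\![\partial_E^{\,l-1}R_\varepsilon]\!]$, since $G$ has zero bracket. Laplace inversion yields

$$
F(g,\bar\omega)=(-\beta)^{1-l}\int_{\mathrm{Re}\,E=1}\frac{\mathrm dE}{2\pi\mathrm i}\,\mathrm e^{\beta E}\,\Phi(E,g).\tag{22}
$$

The right side extends $F$ holomorphically to $\Omega$. This domain does not depend on $\bar\omega$, which enters (22) only through $\beta$.

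**The Borel sum.** Write $F=\sum_kf_kg^k/k$ near $g=0$. We shall see that there is no constant term. As a function of $\zeta$, $F$ is holomorphic outside the compact set $\{\mathrm{Re}\,\zeta\le1,\ |\zeta|\le1/g_0\}$. On a contour surrounding this set closely,

$$
\sum_{k\ge1}f_k\frac{t^{k-1}}{k!}=\oint\frac{\mathrm d\zeta}{2\pi\mathrm i}\,\mathrm e^{\zeta t}F(1/\zeta,\bar\omega)=O(\mathrm e^{(1+\delta)t})\qquad(t\to+\infty)
$$

for every $\delta>0$. The Laplace transform of the left side thus converges for $\mathrm{Re}\,\zeta>1$. It equals $F$ at large $\zeta$, hence in that whole half-plane:

$$
F\Big(\frac1{1+\varepsilon},\bar\omega\Big)=\int_0^\infty\frac{\mathrm dt}{t}\,\mathrm e^{-(1+\varepsilon)t}\sum_{k\ge1}\frac{t^k}{k!}f_k .\tag{23}
$$

It remains to show that $f_k=J_k$.

## 4. The Taylor coefficients as zero-energy traces

**Diagrams in the trap.** For $k\ge1$, the term of order $g^k$ in $\Phi$ is $-k^{-1}[\![\partial_E^{\,l}(KD^{-1})^k]\!]$. The projectors $P_{\mathcal Q}$ can now be omitted. We expand the product over pairs and use (12) together with $G=\int_0^\infty\mathrm dt\,\mathrm e^{-t(H_0+E)}$.

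A diagram consists of a permutation $\sigma$ and a sequence of pairs $a_0,\dots,a_k$, with $a_i\ne a_{i-1}$ and $a_k=\sigma a_0$. We have renamed $\sigma^{-1}$ as $\sigma$, which leaves the weights in (18) unchanged. The value of the diagram is

$$
w=\int\prod_{i=1}^k\mathrm dt_i\,\mathrm du_i\ \delta\Big(\beta-\sum_i(t_i+u_i)\Big)\int_{\Pi_{a_0}}\mathrm dx\,\langle\sigma x|\,U_k\cdots U_1|x\rangle,\tag{24}
$$

$$
U_i=\tau_{a_i}\mathrm e^{-t_iH_0}\tau^*_{a_{i-1}}\;4\sqrt\pi\sqrt{\frac{\omega}{\mathrm{sh}\,\omega u_i}}\;\mathrm e^{-u_ih}.
$$

By (22), it contributes $\beta w\,g^k/k$ to the corresponding trace in (18).

All the kernels are positive, so the integrations can be done in any order. The estimates of section 3 apply to each diagram and show that the Laplace transform of $\beta^lw$ is finite. Also, $\beta w$ depends only on $\bar\omega$, and its integrand decreases with $\omega$ at fixed $\beta$. Hence $\beta w$ is finite and continuous for all $\bar\omega>0$. The position integrals are Gaussian, which leaves $2k-1$ time integrals, whatever $N$.

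Let $\mathcal P$ be the finest partition in $L_\sigma$ such that each $a_i$ lies inside a block. The diagram occurs in $H_{\mathcal Q,\varepsilon}$ exactly when $\mathcal Q\ge\mathcal P$. By (16), it survives in $F$ only if $\mathcal P=\hat1$, in which case we call it *primitive*. Thus

$$
f_k=\frac1{|\mathfrak S|}\sum_{\text{primitive diagrams}}\mathrm{sgn}\,\sigma\;\beta w .\tag{25}
$$

The terms of order $g^0$ involve a single pair $a$ with $\sigma a=a$. Their partition consists of this pair and of singletons. Since $N\ge3$, they cancel.

**From the trap to zero energy.** We use Niederer's transformation [17] in imaginary time. To an instant $t$ and a position $x$ associate $\theta=\mathrm e^{2\omega t}/2\omega$ and $y=\mathrm e^{\omega t}x$. Then $\theta'-\theta=\mathrm e^{\omega(t+t')}\,\mathrm{sh}[\omega(t'-t)]/\omega$, and Mehler's formula becomes

$$
\langle x'|\mathrm e^{-(t'-t)H_0}|x\rangle=\mathrm e^{d\omega(t+t')/2}\,\mathrm e^{\omega(x'^2-x^2)/4}\,\langle y'|\mathrm e^{(\theta'-\theta)\Delta}|y\rangle .\tag{26}
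$$

The factor $\sqrt{\omega/\mathrm{sh}\,\omega u}\;\mathrm e^{-uh}$ transforms in the same way into its $\omega=0$ form, with $d$ replaced by $(d-3)+1$ in the first exponential.

The Gaussian factors in (26) telescope around the diagram. Each intermediate vertex collects a factor $\mathrm e^{(d-1)\omega t}$ from its two adjacent propagators. This is canceled by the measure, since $\mathrm dt\,\mathrm d^{d-3}x=\mathrm e^{-(d-1)\omega t}\,\mathrm d\theta\,\mathrm d^{d-3}y$. Only the end point $t=\beta$ leaves a factor, equal to $\lambda^{d/2}$.

Let $\mathcal K_L$ be the chain of (24) at $\omega=0$ and total duration $L$, and $\tilde{\mathcal K}_L$ its kernel in momentum space. We have obtained

$$
w=\lambda^{d/2}\int\mathrm dy\,\mathcal K_L(\lambda\sigma y,y)=\lambda^{d/2}\int\mathrm dp\,\tilde{\mathcal K}_L(\sigma p,\lambda p),\qquad L=\frac{\lambda^2-1}{2\omega}.\tag{27}
$$

Dimensional analysis gives $\tilde{\mathcal K}_L(p',p)=L^{(d-5)/2}\tilde{\mathcal K}_1(\sqrt Lp',\sqrt Lp)$. Provided that the integrand puts no weight at $p=0$, the radial integral can be traded for an integral over the duration:

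$$
\int\mathrm dp\,\tilde{\mathcal K}_L(\sigma p,\lambda p)=\frac1{2L}\int_{|p|=1}\int_0^\infty\mathrm dL'\,\tilde{\mathcal K}_{L'}(\sigma p,\lambda p).
$$

The integral over $L'$ is the term of $(K_0D_0^{-1})^k=D_0^{1/2}T^kD_0^{-1/2}$ associated with our sequence of pairs. The outer factors contribute $\lambda^{-1/2}$, and $\beta/2L=\bar\omega/(2\lambda\,\mathrm{sh}\,\bar\omega)$. Hence

$$
\beta w=\frac{\bar\omega\,\lambda^{(d-3)/2}}{2\,\mathrm{sh}\,\bar\omega}\int_{|p|=1}\langle\sigma p|\,T_{a_ka_{k-1}}\cdots T_{a_1a_0}|\lambda p\rangle .\tag{28}
$$

This is a term of (5), except for the prime.

**The role of the excluded set.** We now show that the prime keeps exactly the primitive diagrams.

Draw the graph on the particles whose edges are the $a_i$. Collisions conserve the total momentum of each connected component, and impose no other constraint. Call $\mathbf k_i$ the initial momenta. In (27) the final momentum of particle $\sigma i$ is $\mathbf k_i/\lambda$. At fixed times, the integrand is therefore a nondegenerate Gaussian measure on the linear subspace $\mathcal V$ defined by

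$$
\sum_i\big[\varphi(i)-\lambda^{-1}\varphi(\sigma i)\big]\mathbf k_i=0\quad\text{for all }\varphi\text{ constant on the components}.\tag{29}
$$

These constraints are independent, because $\varphi=\lambda^{-1}\varphi\circ\sigma$ forces $\varphi=0$. Such a measure gives zero weight to any linear subspace that does not contain $\mathcal V$.

Suppose that the diagram is not primitive. For a block $B$ of $\mathcal P$, (29) says that the total momentum of $\sigma B$ is $1/\lambda$ times that of $B$. Going around the cycle of blocks, all these momenta vanish. At least one block consists only of spectators of $a_0$. So $\mathcal V\subset\Sigma$, and the primed integral is zero.

Conversely, suppose that the total momentum of a nonempty set $C$ of spectators vanishes on $\mathcal V$. Its indicator function then has the form $1_C=\varphi-\lambda^{-1}\varphi\circ\sigma$, so $\varphi=\sum_{j\ge0}\lambda^{-j}1_C\circ\sigma^j$. For $i$ and $i'$ in the same component, this gives

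$$
\sum_{j=0}^{o-1}\lambda^{-j}\big[1_C(\sigma^ji)-1_C(\sigma^ji')\big]=0,
$$

where $o$ is the order of $\sigma$. Exclude the finitely many $\lambda$ that are roots of a nonzero polynomial of degree less than $|\mathfrak S|$ with coefficients $0,\pm1$. Every bracket must then vanish. The relation "$1_C(\sigma^ji)=1_C(\sigma^ji')$ for all $j$" defines a partition in $L_\sigma$. It has at least two blocks, and each $a_i$ lies inside one of them. So the diagram is not primitive.

A primitive diagram thus puts no weight on $\Sigma$, nor at $p=0$, and the prime does not change (28).

**The results.** Comparing (25) and (28) with (5), we get $f_k=J_k$, with continuity at the excluded values of $\lambda$. By (23) and the end of section 2, expression (6) converges and equals $F(1,\bar\omega)$. This proves (7). Appendix B shows that the limit $\bar\omega\to0$ can be taken term by term, which proves (8).

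**The first term for all particle numbers.** A diagram with $k=1$ is primitive when $\sigma$ has a single cycle in each spin state and $\gcd(n_\uparrow,n_\downarrow)=1$. In particular $J_1=0$ if the gcd exceeds one. Otherwise there are $|\mathfrak S|$ equal diagrams, of sign $(-1)^N$.

Each consists of a pair line and two fermion lines joining the same two points. Their reduced durations $\omega t$ are $v$, $n_\uparrow\bar\omega-v$ and $n_\downarrow\bar\omega-v$. Their masses, in units of the pair mass, are $1$, $c_\uparrow=\alpha/(1+\alpha)$ and $c_\downarrow=1/(1+\alpha)$. Denoting these durations by $v_e$ and masses by $c_e$, Gaussian integration gives

$$
Z_1\beta w=\frac{\bar\omega}{2\pi}\int_0^{\bar\omega}\frac{\mathrm dv}{\sqrt{\mathrm{sh}\,v}\;\mathcal D(v)^{3/2}},\qquad\mathcal D=\prod_e\mathrm{sh}\,v_e\left[\Big(\sum_ec_e\coth v_e\Big)^2-\Big(\sum_e\frac{c_e}{\mathrm{sh}\,v_e}\Big)^2\right].
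$$

The addition formulas reduce $\mathcal D$ to

$$
\frac{\mathcal D(v)}4=c_\uparrow\mathrm{sh}^2\frac{n_\uparrow\bar\omega}2\,\mathrm{sh}(n_\downarrow\bar\omega-v)+c_\downarrow\mathrm{sh}^2\frac{n_\downarrow\bar\omega}2\,\mathrm{sh}(n_\uparrow\bar\omega-v)+c_\uparrow c_\downarrow\mathrm{sh}^2\frac{(n_\uparrow-n_\downarrow)\bar\omega}2\,\mathrm{sh}\,v .
$$

Since $\mathcal D''=\mathcal D$, the integrand is the derivative of $2\sqrt{\mathrm{sh}\,v/\mathcal D(v)}/\mathcal D(0)$. With $\nu=c_\uparrow n_\uparrow+c_\downarrow n_\downarrow$, we obtain

$$
\boxed{\,J_1=\frac{(-1)^N\bar\omega\sqrt{\mathrm{sh}\,\bar\omega}}{\pi Z_1\,\mathcal D(0)\sqrt{\mathcal D(\bar\omega)}}\ \xrightarrow[\bar\omega\to0]{}\ \frac{(-1)^N}{\pi\,n_\uparrow n_\downarrow\,\nu^{3/2}\sqrt{n_\uparrow n_\downarrow-\nu}}\,}\tag{30}
$$

This provides a check of our normalization. For $3+1$ fermions, (30) coincides at every $\bar\omega$ with the term linear in the kernel that Appendix A of [1] obtains by summing over angular momenta. At $\bar\omega=0$ both equal $(1+\alpha)^2/[3\pi\sqrt2\,(1+3\alpha)^{3/2}]$. For $2+2$ fermions $J_1=0$, in agreement with the absence of a linear term in [1].

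## Appendix A. Closure of the form and additivity over the blocks

**Closure.** Let $\mathcal C'\subset\mathcal C$ consist of the functions exactly equal to $\xi_a/(4\pi r_a)$ near each plane. They obey the contact conditions, and on them $Q$ is the form of the symmetric operator $-\Delta$, evaluated away from the planes.

Any element of $\mathcal C$ differs from one of $\mathcal C'$ by a function of the Sobolev space $H^1$, on which $Q$ is the Dirichlet integral. Smooth functions vanishing near a set of codimension three are dense in $H^1$. Hence $\mathcal C'$ is dense in $\mathcal C$ for the form, which is therefore closable.

The same density property, applied on each plane, shows that the charges of $\mathcal C$ are dense in the domain of $W$. By (11) and (13), the closure contains $\varphi+\gamma\xi$ for all $\xi$ in that domain and all $\varphi$ in the form domain of $H_0$.

**Additivity.** Restore the center of mass, and let $\tilde H$ be the sum of the block Hamiltonians. By Fubini's theorem, its form agrees on $\mathcal C$ with that of $H_{\mathcal Q}$. Products $\psi$ of functions taken in the set $\mathcal C'$ of each block span a form core of $\tilde H$. It suffices to approximate them by elements of $\mathcal C$.

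Let $\rho_{ab}$ be the distance to $\Pi_a\cap\Pi_b$. Multiply $\psi$ by a symmetric cutoff $\eta$ with one smooth factor per intersection. Each factor rises logarithmically from $0$ at $\rho_{ab}=\delta^2$ to $1$ at $\rho_{ab}=\delta$. Then $\eta\psi\in\mathcal C$, and the energy of the remainder $(1-\eta)\psi$ is

$$
\mathrm{Re}\langle(1-\eta)^2\psi,\tilde H\psi\rangle+\|\psi\nabla\eta\|^2 .
$$

The first term tends to zero by dominated convergence.

For the second, $|\psi|^2$ is bounded by a sum of products of factors $r_c^{-2}$, with at most one pair $c$ per block. The relative vectors of these disjoint pairs are independent coordinates. Complete them into a system of three-dimensional coordinates. The condition $\rho_{ab}<t$ confines two of these, at fixed values of the others, to balls of radius $O(t)$. Each ball has weight $O(t)$. Thus $\int_{\rho_{ab}<t}|\psi|^2=O(t^2)$, and $\|\psi\nabla\eta\|^2=O(1/|\ln\delta|)$. We conclude that $H_{\mathcal Q}=\tilde H$.

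## Appendix B. Growth of the spectra and limit of zero trap frequency

**Reduction to the hypersphere.** The form of $H_{\mathcal Q,\varepsilon}$ separates in hyperspherical coordinates, like the physical one [18]. Write the multicomponent wave function as $R^{1-d/2}u$, with $R=|x|$. The kinetic energy becomes

$$
\int R\,\mathrm dR\,\|\partial_Ru\|^2+\int\frac{\mathrm dR}R\,q(u),
$$

where $q$ is a local form on the unit sphere. Functions varying slowly with $\ln R$ show that $q\ge0$. Let $A_{\mathcal Q}$ be its operator, with $\varepsilon$ implicit. Each eigenvalue $s^2$ of $A_{\mathcal Q}$ generates the levels $\omega(s+1+2i)$, $i\in\mathbb N$. Hence

$$
F(g,\bar\omega)=\frac{[\![\mathrm e^{-\bar\omega\sqrt{A_{\mathcal Q}}}]\!]}{2\,\mathrm{sh}\,\bar\omega}.\tag{B.1}
$$

For real smooth $\phi$ invariant under $\mathfrak S_{\mathcal Q}$, one has $\mathrm{Re}\,q(\mathrm e^\phi u,\mathrm e^{-\phi}u)=q(u)-\|u\nabla\phi\|^2$. This gives the Davies–Gaffney bound $\mathrm e^{-\mathrm{dist}^2/4t}$ on the heat semigroup between two invariant sets. That bound is equivalent to propagation at speed at most one for $\cos(t\sqrt{A_{\mathcal Q}})$ [19].

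**Locality.** At any point of the unit sphere, some plane of physical space separates the particles into two groups, with a gap bounded below. Let $\mathcal P$ be this two-block partition. Let $\mathcal O$ be the set of configurations in which every particle remains on its own side. Then:

- $\mathcal O$ is invariant under $\mathfrak S_{\mathcal P}$, and $\sigma\mathcal O\cap\mathcal O=\emptyset$ for $\sigma\notin\mathfrak S_{\mathcal P}$;
- no contact between the two groups occurs in $\mathcal O$;
- $\mathcal O$ contains a ball of radius $2t_0$ about the point, where $t_0\in(0,1)$ depends only on $N$ and $\alpha$.

Divide the sphere into finitely many cells of diameter less than $t_0$, and choose such a $\mathcal P$ for each cell $c$. Let $f$ be an even Schwartz function whose Fourier transform is supported in $(-t_0,t_0)$.

A wave started in $c$ and evolved with $A_{\mathcal Q\wedge\mathcal P}$ stays in $\mathcal O$ for $|t|<t_0$. There the forms for $\mathcal Q$ and for the common refinement $\mathcal Q\wedge\mathcal P$ coincide. Antisymmetrizing this wave thus gives a solution of the wave equation for $A_{\mathcal Q}$, so that

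$$
f(\sqrt{A_{\mathcal Q}})\,P_{\mathcal Q}\,1_c=P_{\mathcal Q}\,f(\sqrt{A_{\mathcal Q\wedge\mathcal P}})\,P_{\mathcal Q\wedge\mathcal P}\,1_c .\tag{B.2}
$$

**Growth of the spectra.** We show by induction on $N$ that the partition functions are finite and $O(\bar\omega^{-\varrho})$ for some $\varrho$ when $\bar\omega\to0$. Equivalently, the number of exponents $s\le\Lambda$ grows at most polynomially with $\Lambda$. This is explicit for two bodies or for a single species. For $\mathcal Q\ne\hat1$, it follows from the induction hypothesis and additivity.

For $\mathcal Q=\hat1$, keep only the component $\psi$. Choose $f\ge0$ with $f\ge1$ on $[0,1]$, and apply (B.2) to $f(s/\Lambda)$ with $\Lambda\ge1$. This gives

$$
\#\{s\le\Lambda\}\le\sum_c\mathrm{Tr}\big[1_cf(\sqrt{A_{\hat1}}/\Lambda)P_{\hat1}1_c\big]\le\sum_c\mathrm{Tr}\big[f(\sqrt{A_{\mathcal P}}/\Lambda)P_{\mathcal P}\big],
$$

which is polynomially bounded. By (20), a polynomial bound then holds for all the $H_{\mathcal Q,\varepsilon}$, uniformly in $\varepsilon$.

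**Cancellation at short times.** Insert (B.2) in the contribution of cell $c$ to $[\![f(\sqrt{A_{\mathcal Q}})]\!]$. The factor $P_{\mathcal Q}$ on the right of (B.2) can be omitted, as explained below (18). Only the permutations $\sigma\in\mathfrak S_{\mathcal P}$ then contribute, since the others move $\mathcal O$ away from $c$. For such $\sigma$, the partition $\mathcal P$ belongs to $L_\sigma$, and the summand depends on $\mathcal Q$ only through $\mathcal Q\wedge\mathcal P$.

For every $\mathcal P'\le\mathcal P$ in $L_\sigma$, (16) gives $\sum_{\mathcal Q\wedge\mathcal P\ge\mathcal P'}\mu_\sigma(\mathcal Q)=0$. By downward induction on $\mathcal P'$, the sum restricted to $\mathcal Q\wedge\mathcal P=\mathcal P'$ also vanishes. Therefore

$$
[\![f(\sqrt{A_{\mathcal Q}})]\!]=0 .\tag{B.3}
$$

**The limit $\bar\omega\to0$.** In (B.1), write

$$
\mathrm e^{-\bar\omega s}=\int_{\mathbb R}\frac{\mathrm dt}{\pi}\,\frac{\bar\omega\cos ts}{\bar\omega^2+t^2}.
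$$

By (B.3), we may insert a smooth even factor equal to $0$ for $|t|<t_0/2$ and to $1$ for $|t|>3t_0/4$. The modified integral is holomorphic in the disk $\mathbb D=\{|\bar\omega|<t_0/2\}$ and vanishes at $\bar\omega=0$. Integrations by parts show that it decreases faster than any power of $s$.

It follows that for real $g\in(0,1]$, the function $F(g,\cdot)$ is holomorphic in $\mathbb D$, with local bounds uniform in $g$. By Vitali's theorem, the convergence as $g\to1^-$ extends to all of $\mathbb D$. In particular $F(g,0)\to F(1,0)$.

To continue $F(g,0)$ in $g$, we use the cross theorem [20]. Let $\mathcal A\subset\Omega$ and $\mathcal B\subset\mathbb D$ be real intervals. The theorem states that a function separately holomorphic on $(\mathcal A\times\mathbb D)\cup(\Omega\times\mathcal B)$ extends holomorphically to the set $h_{\mathcal A}(g)+h_{\mathcal B}(\bar\omega)<1$. Each $h$ is the harmonic measure equal to $0$ on its interval and to $1$ on the boundary of its domain.

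Take $\mathcal A=(1/4,3/4)$ and $\mathcal B=(0,t_0/4)$. Then $h_{\mathcal A}<1$ throughout $\Omega$, and $h_{\mathcal B}(0)=0$. So $F$ is jointly holomorphic near $\Omega\times\{0\}$. The limits $J_k(0^+)$ therefore exist, and $\sum_kJ_k(0^+)g^k/k$ is the Taylor series of $F(g,0)$. The derivation of (23) applies at $\bar\omega=0$, which completes the proof of (8).
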